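# Exact phase boundary and an intermediate phase in a Weyl spin-orbit-coupled spin-1 Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground states of a harmonically trapped spin-1 condensate with weak Weyl spin-orbit coupling $\lambda\,\mathbf s\cdot\mathbf p$ from the full Gross-Pitaevskii functional, without a trial wave function. For every repulsive spin-independent interaction $c_0$, magnetic order gives way to nematic order at the spin-dependent interaction $c_2\simeq\kappa(c_0)\lambda^8/256$, with an explicit $\kappa>0$. This shift is four orders higher in $\lambda$ than the existing variational estimate. For all sufficiently small and all sufficiently large $c_0$, we prove that the two phases do not touch. They are separated by a partially magnetized phase without axial symmetry, which has width proportional to $\lambda^{16}$ and is bounded by two continuous transitions. For weak interactions we also obtain the exact critical ratio $c_2/c_0$ at arbitrary $\lambda$.

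## I. Introduction

Synthetic spin-orbit (SO) coupling has been realized in pseudo-spin-1/2 [1] and spin-1 [2] Bose gases. Without it, a spin-1 condensate is ferromagnetic for $c_2<0$ and polar for $c_2>0$ [3]. One-dimensional Raman coupling adds striped ferronematic states and tricritical points to this picture [4].

The isotropic Weyl coupling differs in that it conserves the total angular momentum. For spin 1/2, its trapped spectrum [5] and skyrmion ground states [6] are known. The trapped spin-1 gas was studied by Chen, Chen and Zhang [7], whose work is the closest to ours. With a few oscillator orbitals they found a magnetic and a nematic phase, meeting on a single line at positive $c_2$. Their variational energy is linear in the invariant that distinguishes the phases, so it cannot produce an intermediate phase.

Later work includes numerical and variational studies of three-dimensional SO-coupled solitons [8]. Rigorous results cover the existence of ground states with planar SO coupling [9] and the classification of ferromagnetic ground states without SO coupling [10]. To our knowledge, neither the position nor the nature of the transition in Ref. [7] has been established beyond the variational approximation.

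Here we reduce the full minimization exactly to a problem in one variable. The boundary shift turns out to be of order $\lambda^8$, whereas the energy of Ref. [7] gives order $\lambda^4$. One further coefficient, $\Lambda(c_0)$, decides whether the transition is of first order or splits in two. We prove that it splits both for weak interactions and in the Thomas-Fermi (TF) regime. The sign of $\Lambda$ between these regimes is left open. The new phase resembles the broken-axisymmetry phase of Ref. [11], but it needs no Zeeman field and occurs at $c_2>0$.

Section II defines the model, and Sec. III derives the reduced energy. Section IV gives the phase diagram, and Sec. V concludes. The estimates of $\Lambda$ are in the Supplemental Material.

## II. Model

In oscillator units, with $\int|\Psi|^2=1$, the Gross-Pitaevskii (GP) energy per particle is

$$\mathcal E=\int\Psi^\dagger H\Psi+\frac12\int\left(c_0n^2+c_2\mathbf S^2\right),\qquad H=h+\lambda\,\mathbf s\cdot\mathbf p. \tag{1}$$

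Here $h=(-\nabla^2+r^2)/2$, $n=|\Psi|^2$ and $\mathbf S=\Psi^\dagger\mathbf s\Psi$. We take $c_0>0$ and $c_2\ge-c_0$, since the gas collapses for smaller $c_2$. A ground state means a global minimizer. It exists because the energy space embeds compactly in $L^2\cap L^4$.

We use the Cartesian basis $(s_i)_{jk}=-i\epsilon_{ijk}$, in which

$$\mathbf s\cdot\mathbf p\,\Psi=\nabla\times\Psi,\qquad \mathbf S=-i\Psi^*\times\Psi,\qquad \mathbf S^2=n^2-|\Psi\cdot\Psi|^2 .$$

The energy is invariant under phase changes, complex conjugation, and the rotations generated by $\mathbf j=\mathbf l+\mathbf s$. Uniqueness always means uniqueness up to these symmetries. Up to the same symmetries, we call a state *magnetic* if $j_z\Psi=\Psi$, and *nematic* if it is real and $j_x\Psi=0$. The invariant

$$\tau=\Big|\int\Psi\cdot\Psi\Big|^2$$

equals 0 in the first case and 1 in the second.

Let $\phi$ be the scalar GP minimizer with interaction $c_0$. It is unique, positive and radially decreasing [12], and

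$$(h+U)\phi=\mu\phi,\qquad U=c_0\rho_0,\qquad\rho_0=\phi^2 .$$

Define

$$\langle f\rangle=\int\rho_0f,\qquad Af=-\frac{\nabla\cdot(\rho_0\nabla f)}{4\rho_0}.$$

Since $(h+U-\mu)\phi f=2\phi Af$, the operator $A\ge0$ has discrete spectrum, and its kernel consists of the constants. We write $A^{-1}$ and $G$ for the inverses of $A$ and $A+U$ compressed to functions of zero mean. They describe the spin response and the density response, respectively.

## III. Exact Reduction

In this section $c_0$ is fixed, and $\lambda$ and $c_2$ are small.

### A. Order Parameter

Say that a real vector field lies in *sector* $x$ (or $y$) if it transforms like $\mathbf e_x$ (or $\mathbf e_y$) under the half-turns about the three coordinate axes. For normalized fields $\mathbf u$ and $\mathbf v$ in these two sectors, put

$$\Psi_t=\sqrt{t_+}\,\mathbf u+i\sqrt{t_-}\,\mathbf v,\qquad t_\pm=\frac{1\pm t}2,\qquad -1\le t\le1. \tag{2}$$

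Then $\tau=t^2$. The stationarity equations at fixed $t$ are

$$\begin{aligned}(H+c_0n)\mathbf u+2c_2t_-\,\mathbf v\times(\mathbf u\times\mathbf v)&=\mu_+\mathbf u,\\ (H+c_0n)\mathbf v+2c_2t_+\,\mathbf u\times(\mathbf v\times\mathbf u)&=\mu_-\mathbf v.\end{aligned} \tag{3}$$

At $\lambda=c_2=0$ they are solved by $(\phi\mathbf e_x,\phi\mathbf e_y)$. The linearization there is invertible for every $t$:

- The transverse components have zero mean by symmetry and are governed by $A$.
- For longitudinal variations $\phi f_\pm$ with $\langle f_\pm\rangle=0$, the combination $f_+-f_-$ is governed by $A$, and $t_+f_++t_-f_-$ by $A+U$.

The implicit function theorem therefore gives a locally unique solution, analytic in $(t,\lambda,c_2)$, including at $t=\pm1$. A quarter-turn about $z$ combined with a phase change reverses $t$, and $\mathbf r\to-\mathbf r$ reverses $\lambda$. Hence

$$W(\tau)=\mathcal E[\Psi_t]$$

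is analytic in $\tau$, $\lambda^2$ and $c_2$.

**Lemma 1.** *Up to symmetry, the ground states are exactly the $\Psi_t$ for which $t^2$ minimizes $W$ on $[0,1]$. They are magnetic if $t=0$ and nematic if $t=1$.*

*Proof.* At $\lambda=c_2=0$, the inequality $|\nabla\Psi|\ge|\nabla|\Psi||$ and its equality case show that the minimizers are $\phi\boldsymbol\zeta$, with $\boldsymbol\zeta$ a constant unit spinor. By compactness, minimizers at nearby parameters have the form

$$\Psi=\sqrt{1-\|\Phi\|^2}\,\phi\boldsymbol\zeta+\Phi,\qquad\Phi\perp\phi\,\mathbb C^3,$$

with $\Phi$ small in the energy norm. The Hessian in $\Phi$ is positive definite, so $\boldsymbol\zeta$ determines $\Phi$ uniquely. Consequently $\Psi$ inherits every symmetry that fixes $\boldsymbol\zeta$.

A phase change and a rotation bring $\boldsymbol\zeta$ to $(\cos\vartheta,i\sin\vartheta,0)$ with $0\le\vartheta\le\pi/4$. This spinor is fixed by minus the half-turn about $z$, and by conjugation combined with the half-turn about $x$. Thus $\operatorname{Re}\Psi$ and $\operatorname{Im}\Psi$ lie in sectors $x$ and $y$.

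If $\operatorname{Im}\Psi\ne0$, the normalized parts solve (3) with eigenvalue near $\mu$. The unperturbed eigenvalue $\mu$ is simple and isolated in each sector. So $(\mathbf u,\mathbf v)$ is close to $(\phi\mathbf e_x,\phi\mathbf e_y)$, however small $\operatorname{Im}\Psi$ is. If $\operatorname{Im}\Psi=0$, take $\mathbf v$ to be the eigenvector of the second equation near $\phi\mathbf e_y$. In both cases local uniqueness gives $\Psi=\Psi_t$. Since every $\Psi_t$ is an admissible state, the first claim follows.

Finally, $t=0$ gives $\boldsymbol\zeta=(1,i,0)/\sqrt2$ and $t=1$ gives $\boldsymbol\zeta=\mathbf e_x$. Their symmetries give the second claim. ∎

### B. Nematic Splitting

Let $V\in L^2$ be real, close to $U$, and invariant under the three half-turns. Let $e(V)$ and $\sigma=\sqrt{\rho}$ be the ground energy and ground state of $h+V$. Let $e_x$ and $e_y$ be the lowest eigenvalues of $H+V$ in the two sectors. They are simple, hence analytic in $(V,\lambda)$. Set

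$$\varepsilon=\lambda^4/16,\qquad q=x^2-y^2,\qquad D_i=(\mathbf e_i\times\mathbf r)\cdot\nabla .$$

**Lemma 2.** *The function $(e_x-e_y)/2\varepsilon$ is analytic in $(V,\lambda)$. Its value at $\lambda=0$ is*

$$B[\rho]=\int\rho\,q+\Theta_x-\Theta_y,\qquad\Theta_i=\max_\chi\int\left(2\chi D_i\rho-\rho|\nabla\chi|^2\right). \tag{4}$$

The quantity $\Theta_i$ is the irrotational moment of inertia of the density $\rho$ [13].

*Proof.* We use the local spin rotation familiar from weakly SO-coupled quantum dots [14]. Conjugation by $e^{-i\lambda\mathbf s\cdot\mathbf r}$ turns $H$ into $\frac12(\mathbf p+\boldsymbol{\mathcal A})^2+\frac12r^2-\lambda^2$, where

$$\boldsymbol{\mathcal A}=\lambda\sum_{k\ge1}\frac{k}{(k+1)!}\,\mathrm{ad}^k_{i\lambda\mathbf s\cdot\mathbf r}\,\mathbf s=-\frac{\lambda^2}2\,\mathbf s\times\mathbf r+O(\lambda^3r^2).$$

Every term is linear in $\mathbf s$, and $\mathbf e_x^\dagger\mathbf s\,\mathbf e_x=0$. The perturbation linear in $\boldsymbol{\mathcal A}$ therefore has zero expectation in $\sigma\mathbf e_x$.

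Its second-order contribution combines with the expectation of $\boldsymbol{\mathcal A}^2/2$. Since $s_x\mathbf e_x=0$, while $s_y\mathbf e_x$ and $s_z\mathbf e_x$ are orthonormal, we obtain

$$e_x=e(V)-\lambda^2+\frac{\lambda^4}8\sum_{i=y,z}\min_\chi\int\rho\,|\mathbf e_i\times\mathbf r+\nabla\chi|^2+O(\lambda^5).$$

The polynomially growing remainders are harmless because $\sigma$ and its perturbative corrections decay faster than any power. Each minimum equals $\int\rho|\mathbf e_i\times\mathbf r|^2-\Theta_i$. Subtracting the corresponding expression for $e_y$ gives (4). The Taylor coefficients of $e_x-e_y$ below $\lambda^4$ vanish for every $V$, so the quotient is analytic. ∎

### C. Energy Functional

Expand $W=W_0+c_2W_1+c_2^2W_2+O(c_2^3)$. At $c_2=0$, Eq. (3) says that $V=c_0n$ is the stationary point of

$$\frac{e_x+e_y}2+t\,\frac{e_x-e_y}2-\frac1{2c_0}\int V^2,$$

and $W_0$ is the stationary value. This point is nondegenerate because $e(V)$ is concave. By Lemma 2, the functional depends on $t$ only through $\nu=\varepsilon t$, and it is jointly analytic in $(\nu,\lambda)$. Therefore

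$$W_0=\omega(\varepsilon t,\lambda),\qquad W_1=\tfrac12(1-\tau)\,I(\varepsilon t,\lambda), \tag{5}$$

where $I=\int|\mathbf u\times\mathbf v|^2$ at $c_2=0$. Both $\omega$ and $I$ are analytic and even in each argument. Let $\omega_k$ and $I_k$ be their coefficients of $\nu^k$ at $\lambda=0$, where $I=\int\rho^2$.

We need $W_2$ only at $\lambda=0$. Write the densities of $\mathbf u$ and $\mathbf v$ as $\rho_0(1+f_\pm)$, and put $\eta=t_+f_++t_-f_-$ and $d=(f_+-f_-)/2$. The second-order energy is

$$\tfrac12\langle\eta(A+U)\eta\rangle+\tfrac12(1-\tau)\langle dAd\rangle+c_2(1-\tau)\langle\rho_0(\eta-td)\rangle .$$

Minimizing it gives

$$W_2=-\tfrac12(1-\tau)^2\langle\rho_0G\rho_0\rangle-\tfrac12\tau(1-\tau)\langle\rho_0A^{-1}\rho_0\rangle. \tag{6}$$

Define

$$\kappa=\frac{2\omega_2}{\langle\rho_0\rangle},\qquad\Lambda=\omega_4-\frac\kappa2I_2+\frac{\kappa^2}2\langle\rho_0(A^{-1}-G)\rho_0\rangle .$$

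Equations (5) and (6) give, uniformly for $0\le\tau\le1$,

$$\partial_\tau W=\tfrac12\langle\rho_0\rangle\left(\kappa\varepsilon^2-c_2\right)+O\!\left(\lambda^{10}+\lambda^2|c_2|+c_2^2\right), \tag{7}$$

$$\partial_\tau^2W=2\Lambda\varepsilon^4+O(\lambda^{18})\qquad\text{if }c_2=\kappa\varepsilon^2+O(\lambda^{10}). \tag{8}$$

It remains to evaluate $\kappa$ and $\Lambda$. Consider the stationary value of

$$\mathcal F=e(V)-\frac1{2c_0}\int V^2+\nu B[\rho]-\frac{\kappa\nu^2}2\int\rho^2 .$$

Represent the second term as the stationary value of $\int(c_0n^2/2-nV)$ over $n$. At the stationary point $\int n=1$, because $\delta e/\delta V=\rho$ and the linear response of $\rho$ conserves mass. Put

$$n=\rho_0(1+\eta),\qquad\rho=\rho_0e^\xi/\langle e^\xi\rangle,\qquad\langle\eta\rangle=\langle\xi\rangle=0.$$

Using $e-V=h\sigma/\sigma=\mu-U+A\xi-|\nabla\xi|^2/8$, we find, up to a constant,

$$\mathcal F=Q(\xi,\eta)-\tfrac18\langle\eta|\nabla\xi|^2\rangle+\nu B[\rho]-\frac{\kappa\nu^2}2\int\rho^2, \tag{9}$$

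$$Q=\langle\eta A\xi\rangle-\tfrac12\langle\xi A\xi\rangle+\tfrac12\langle U\eta^2\rangle .$$

For any sources $X$ and $Y$, the form $Q+\langle X\eta\rangle+\langle Y\xi\rangle$ is stationary at $\eta=-G(X+Y)$, $\xi=\eta+A^{-1}Y$. Its value there is

$$\tfrac12\langle YA^{-1}Y\rangle-\tfrac12\langle(X+Y)G(X+Y)\rangle. \tag{10}$$

Now treat the last term of (9) as a perturbation. Its first order is $-\kappa\nu^2I/2$. By (10), its second order supplies the last term in the definition of $\Lambda$. Hence $\Lambda$ is the $\nu^4$ coefficient of the stationary value of $\mathcal F$.

Write $\xi=\nu\alpha+\nu^2\xi_2+\dots$ and $\eta=-\nu\beta+\nu^2\eta_2+\dots$. At first order the sources are $X=0$ and $Y=q$, so

$$\beta=Gq,\qquad\alpha=(A^{-1}-G)q,\qquad\kappa=\frac{\langle q\alpha\rangle}{\langle\rho_0\rangle}>0. \tag{11}$$

Positivity follows from $U>0$.

For the next order, let $w=r^2$, $\alpha=a(w)q$ and $\gamma=(4A)^{-1}\alpha=g(w)q$. With $\chi_i=(4A)^{-1}D_i\xi$, Eq. (4) gives

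$$\Theta_i=\langle\chi_iD_i\xi\rangle+\langle\xi(2\chi_iD_i\xi-|\nabla\chi_i|^2)\rangle+O(\xi^4).$$

We have $D_xq=2yz$, $D_yq=2xz$ and $(D_x^2-D_y^2)q=-2(3z^2-w)$. The angular averages of $q^2$, $q^2z^2$ and $q^4$ are $4w^2/15$, $4w^3/105$ and $16w^4/105$. These identities give

$$\Theta_x-\Theta_y=\nu^3\left[B_3+4\langle g(3z^2-w)\xi_2\rangle\right]+O(\nu^4),$$

$$B_3=\tfrac47\left\langle aq^2\left[3g^2+4(g+wg')^2-2wag\right]\right\rangle,\qquad g'=dg/dw. \tag{12}$$

Collect the terms of order $\nu^4$ in (9). Third-order fields drop out by the first-order equations. The two terms proportional to $\langle\alpha^2\rangle$ cancel by (11). The fields $\eta_2$ and $\xi_2$ have the sources

$$X=-\tfrac18|\nabla\alpha|^2,\qquad Y=q\alpha-\kappa\rho_0+4g(3z^2-w)-\frac{\nabla\cdot(\rho_0\beta\nabla\alpha)}{4\rho_0}. \tag{13}$$

Applying (10) once more, we obtain

$$\Lambda=\tfrac16\langle q\alpha^3\rangle-\kappa\langle\rho_0\alpha^2\rangle+B_3+\tfrac12\langle YA^{-1}Y\rangle-\tfrac12\langle(X+Y)G(X+Y)\rangle. \tag{14}$$

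## IV. Ground state phase diagram

**Theorem.** *Fix $c_0>0$. For all sufficiently small $\lambda\ne0$ there are thresholds $c_M\le c_N$, with*

$$c_M,\ c_N=\frac{\kappa(c_0)}{256}\,\lambda^8+O(\lambda^{10}), \tag{15}$$

*such that the following statements hold.*

1. *The ground state is unique and magnetic for $-c_0\le c_2<c_M$. It is unique and nematic for all $c_2>c_N$.*
2. *If $\Lambda(c_0)>0$, then*
$$c_N-c_M=\frac{4\Lambda}{\langle\rho_0\rangle}\Big(\frac\lambda2\Big)^{16}+O(\lambda^{18}). \tag{16}$$
*On $[c_M,c_N]$ the ground state is unique, and $\tau$ increases continuously and strictly from 0 to 1.*
3. *If $\Lambda(c_0)<0$, then $c_M=c_N$ and the transition is of first order.*
4. *$\Lambda(c_0)>0$ for all sufficiently small and all sufficiently large $c_0$. It has at most finitely many zeros.*

Subsections A and B give the proof.

### A. Magnetic and Nematic Phases

Choose a small $\delta>0$ and first let $|c_2|\le\delta$. The mixed derivative $\partial_{c_2}\partial_\tau W$ is close to $-\langle\rho_0\rangle/2$. So for each $\tau$, the derivative $\partial_\tau W$ vanishes at exactly one value $c_2=C(\tau)$ and has the sign of $C(\tau)-c_2$. By (7),

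$$C(\tau)=\kappa\varepsilon^2+O(\lambda^{10}).$$

Thus $W$ is strictly increasing for $c_2<\min C$ and strictly decreasing for $c_2>\max C$. Lemma 1 gives statement 1 and Eq. (15) in this range.

For $c_2>\delta$, the additional energy $\frac12(c_2-\delta)\int\mathbf S^2$ is nonnegative and vanishes on the nematic ground state. That state therefore remains the unique minimizer.

For $-c_0\le c_2\le-\delta$, write the interaction as

$$\tfrac12(c_0+c_2)\int n^2+\tfrac12|c_2|\int|\Psi\cdot\Psi|^2 .$$

At $\lambda=0$ the minimizers form one symmetry orbit: the scalar minimizer for $c_0+c_2$ times a spinor with $\boldsymbol\zeta\cdot\boldsymbol\zeta=0$. Without the last term, the Hessian has five zero modes, all uniform changes of $\boldsymbol\zeta$. The last term lifts two, and the other three are tangent to the orbit. Compactness and the implicit function theorem on a normal slice give a unique minimizer for small $\lambda$, uniformly on this interval of $c_2$. By uniqueness it retains $j_z=1$. This completes statement 1.

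The Supplemental Material evaluates $\kappa$ in both limits. With the TF radius $R=(15c_0/4\pi)^{1/5}$, and taking $\lambda\to0$ first,

$$\frac{c_{M,N}}{c_0}\simeq\frac{\lambda^8}{1024}\quad(c_0\to0),\qquad\qquad\frac{c_{M,N}}{c_0}\simeq\frac{5R^4\lambda^8}{23232}\quad(c_0\to\infty). \tag{17}$$

The difference from Ref. [7] comes from a cancellation. In terms of the $s$-, $p$- and $d$-wave amplitudes $A_0,A_1,A_2$ of that paper, its weak-interaction boundary at leading order is

$$c_2/c_0=\left(A_1^2/4-\sqrt{3/10}\,A_0A_2\right)^2 .$$

The exact single-particle state is $e^{-i\lambda\mathbf s\cdot\mathbf r}\phi\boldsymbol\zeta+O(\lambda^3)$, because the $\lambda^2$ perturbation in Lemma 2 annihilates radial functions. To leading order it has $A_1^2=\lambda^2$ and $A_0A_2=+\sqrt{5/24}\,\lambda^2$, so the bracket vanishes at order $\lambda^2$. Omitting the $d$ wave gives $c_2/c_0=\lambda^4/16$. Minimizing the energy printed in Ref. [7] gives the opposite sign of $A_0A_2$, and hence $\lambda^4/4$.

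### B. Intermediate Phase

Differentiating $\partial_\tau W=0$ along $c_2=C(\tau)$ and using (8), we find

$$C'(\tau)=\frac{4\Lambda\varepsilon^4}{\langle\rho_0\rangle}+O(\lambda^{18}).$$

If $\Lambda>0$, the function $C$ increases strictly from $c_M=C(0)$ to $c_N=C(1)$. Between these values, the unique minimum of $W$ is at $\tau=C^{-1}(c_2)$. This proves statement 2.

If $\Lambda<0$, any interior stationary point is a maximum. Since $W(1)-W(0)$ decreases strictly with $c_2$, the minimizer jumps exactly once from $\tau=0$ to $\tau=1$. This proves statement 3.

The Supplemental Material shows that

$$\lim_{c_0\to0}\frac{\Lambda}{c_0^3}>0.6\left(2^{-7/2}\pi^{-3/2}\right)^3,\qquad\liminf_{c_0\to\infty}\frac\Lambda{R^{14}}>0.013\Big(\frac2{11}\Big)^4. \tag{18}$$

The construction of Sec. III is also analytic in $c_0>0$, so $\Lambda(c_0)$ is analytic. By (18) its zeros lie in a compact interval, and they are therefore finite in number. This proves statement 4. ∎

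In the intermediate phase, Eq. (2) gives the total magnetization

$$\int\mathbf S=\sqrt{\frac{c_N-c_2}{c_N-c_M}}\,\left[1+O(\lambda^2)\right]\mathbf e_z .$$

It vanishes as a square root at $c_N$. Likewise, the pair amplitude $|\int\Psi\cdot\Psi|$ vanishes as a square root at $c_M$.

The state has no continuous symmetry. Such a symmetry would have to preserve the magnetization, so $\Psi$ would be an eigenstate of $j_z$. The condition $\int\Psi\cdot\Psi\ne0$ would then force $j_z=0$. This is impossible because $\Psi$ is odd under the half-turn about $z$. Thus axial symmetry breaks on entering the phase through $c_M$, and time-reversal symmetry breaks on entering it through $c_N$.

### C. Arbitrary Coupling at Weak Interaction

For every $\lambda$, the lowest level of $H$ is a single $j=1$ triplet. To see this, use the helicity basis in momentum space. For $j\ge1$, with $K=\sqrt{j(j+1)}$ and the standard spherical spin matrices, the radial Hamiltonian is

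$$-\frac12\partial_p^2+\frac{p^2}2+\lambda p\,s_z+\frac{K^2+2-2s_z^2-2Ks_x}{2p^2}.$$

It increases strictly with $K\ge\sqrt2$, since $\|s_x\|=1$. Its negative off-diagonal entries connect all three channels, so its lowest eigenvalue is simple by the Perron-Frobenius argument. The $j=0$ states are curl-free and have energy at least $5/2$, while a Gaussian trial state has energy $3/2$.

By reality and rotational covariance, the triplet has the form

$$a_1\boldsymbol\zeta_\parallel+a_2\boldsymbol\zeta_\perp+a_3\hat{\mathbf r}\times\boldsymbol\zeta .$$

The $a_i$ are real radial functions, and components are taken relative to $\hat{\mathbf r}$. Put $n_\parallel=a_1^2$, $n_\perp=a_2^2+a_3^2$ and $\mathbf m=-i\boldsymbol\zeta^*\times\boldsymbol\zeta$. Then

$$n=n_\perp+(n_\parallel-n_\perp)|\hat{\mathbf r}\cdot\boldsymbol\zeta|^2,\qquad\mathbf S^2=n_\perp^2\mathbf m_\parallel^2+n_\parallel n_\perp\mathbf m_\perp^2 .$$

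The angular average of $|\hat{\mathbf r}\cdot\boldsymbol\zeta|^4$ is $(2+\tau)/15$, and $\mathbf m^2=1-\tau$. The first-order interaction energy is therefore linear in $\tau$. Its slope changes sign at

$$\frac{c_2}{c_0}=\frac{\int(n_\parallel-n_\perp)^2}{5\int n_\perp(n_\perp+2n_\parallel)}. \tag{19}$$

Fix $\lambda$ and any other ratio $c_2/c_0\ge-1$. Eliminating the excited states as in Lemma 1 adds a smooth invariant correction of order $c_0^2$. The orbits $\tau=0$ and $\tau=1$ are transversally nondegenerate extrema of $\tau$, so the minimizing orbit persists with its symmetry. For small $c_0$, the ground state is thus unique and magnetic below the ratio (19), and unique and nematic above it.

## V. Summary

At weak Weyl coupling, the full GP minimization reduces to an analytic function of one invariant. For every $c_0>0$, the magnetic and nematic ground states are unique, and the boundary shift is of order $\lambda^8$. For weak interactions and in the TF regime, a partially magnetized phase without axial symmetry lies between them.

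Two questions remain open. We have not determined the sign of $\Lambda$ at intermediate $c_0$, although Eq. (14) reduces it to radial linear equations. The new phase is also very narrow in the regime controlled here, and our argument does not determine its width at stronger coupling.

## Supplemental Material

### S1. Uniform bounds

Put $k=-\phi'/(r\phi)\ge0$, which tends to 1 at infinity. Differentiating the radial GP equation gives

$$k''+(4/r-2rk)k'=2k^2+4Uk-2 .$$

At a minimum with $k<1$, the left side is nonnegative. Since $U\le U(0)\le\mu$, it follows that $k\ge1/(1+2\mu)$ everywhere.

For $c_0\ge1$, measure lengths in units of $R$. Equations (11)–(14) keep their form, with $U=(4\pi/15)R^4\rho_0$ and with $\kappa$ and $\Lambda$ divided by $R^9$ and $R^{14}$. The TF limit theorem [12] gives convergence of the scaled energy and

$$\rho_0\to\frac{15}{8\pi}(1-r^2)_+\quad\text{in }L^2 .$$

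Consequently $2\mu/R^2\to1$, and by monotonicity the density also converges pointwise for $r>0$. For $c_0\le1$ we keep oscillator units. In both cases, with constants $C$ independent of $c_0$,

$$-\rho_0'/\rho_0\ge r/C,\qquad C^{-1}\le\rho_0\le C\ \text{ for }r\le\tfrac34. \tag{S1}$$

We claim that

$$|\alpha|+|\beta|+|\gamma|\le Cr^2,\qquad|\nabla\alpha|+|\nabla\beta|+|\nabla\gamma|\le Cr. \tag{S2}$$

On radial multiples of $q$, both $A^{-1}$ and $G$ have positive Green functions, and that of $G$ is the smaller. Also $Aq=-(\rho_0'/2r\rho_0)q$. By (S1), a multiple of $q$ is therefore a supersolution, which proves the first bound.

For the gradients, note that $A(fq/r^2)=Tq$, with $f$ and $T$ radial, is equivalent to

$$(r^2\rho_0f')'=\rho_0(6f-4r^4T). \tag{S3}$$

Suppose $T$ is bounded. Integrating from 0 when $r\le\frac12$, and from infinity otherwise, gives $|f'|\le Cr$ by (S1). This covers $\gamma$ and $\alpha+\beta=A^{-1}q$.

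For $\beta$, the right side of (S3) is $r^2\rho_0N$, where $N=(6/r^2+4U)f-4r^2$. Here $f'\ge0$. Otherwise $N\le0$ at the point where $f$ begins to decrease, and $N$ decreases strictly from then on. Then $r^2\rho_0f'$ could not tend to zero at infinity.

Integrating $N\ge-4r^2$ from infinity now gives $0\le f'\le Cr$ for $r\ge\frac12$. Integrating over all $r$ gives $\int r^2\rho_0Uf\,dr\le C$. Since $f$ is nondecreasing, (S1) then bounds $Uf$ on $r\le\frac12$. Integration from 0 completes (S2).

### S2. Thomas-Fermi limit

We first show that

$$\langle FGF\rangle\to0\quad\text{whenever }|F|\le C(1+r^4). \tag{S4}$$

For the vector field $\mathbf T=\hat{\mathbf r}\min(8r,r^{-2})$, integration by parts gives

$$\langle\eta^2(-\nabla\cdot\mathbf T-\mathbf T\cdot\nabla\ln\rho_0)\rangle=2\langle\eta\,\mathbf T\cdot\nabla\eta\rangle .$$

The divergence of $\mathbf T$ is supported in $r\le\frac12$, where $U$ is large. By (S1) and Cauchy-Schwarz,

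$$\langle\eta^2/(1+r)\rangle\le C\langle\eta(A+U)\eta\rangle .$$

Splitting $F$ at $r=1-\delta$, we get

$$\langle FGF\rangle^{1/2}\le\langle F^2U^{-1}1_{r<1-\delta}\rangle^{1/2}+C\langle(1+r)F^21_{r>1-\delta}\rangle^{1/2}.$$

Letting $c_0\to\infty$ and then $\delta\to0$ proves (S4).

In particular, $\langle U\beta^2\rangle\le\langle qGq\rangle\to0$. The divergence term in (13) has squared $G$-norm at most $\langle\beta^2|\nabla\alpha|^2\rangle/4$, which then tends to zero by (S2). The remaining terms of $X+Y$ satisfy (S4). Hence the last term of (14) vanishes in the limit.

By (S2) and (S3), the functions $A^{-1}q$ and $\gamma$ converge with their gradients inside the unit ball. Their limits are the unique Lipschitz solutions of the limiting equations. The tails are controlled by (S1). For $\rho_0\propto1-w$,

$$4(1-w)A(w^kq)=\left[(4k^2+14k+4)w^k-2k(2k+5)w^{k-1}\right]q .$$

With $b=2/11$ and $P=75-54w+11w^2$, this gives

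$$a=b(2-w),\qquad g=\frac{bP}{528}.$$

All remaining integrals follow from the moments

$$\langle w^k\rangle=\frac{15}{(2k+3)(2k+5)}.$$

First, $\langle q\alpha\rangle=40/2541$ and $\langle\rho_0\rangle=15/(14\pi)$. In the original units this means $\kappa\simeq16\pi R^9/1089$, which gives the second formula in (17).

Next, the first three terms of (14) are, to five decimals,

$$\begin{aligned}
\tfrac16\langle q\alpha^3\rangle&=\tfrac{44}{315}\,b^4\langle w^4(2-w)^3\rangle=0.03109\,b^4,\\
-\kappa\langle\rho_0\alpha^2\rangle&=-\tfrac29\,b^4\langle w^2(1-w)(2-w)^2\rangle=-0.04174\,b^4,\\
B_3&=\frac{88\,b^4}{105\cdot528^2}\langle w^2(2-w)\Pi\rangle=-0.02838\,b^4,
\end{aligned}$$

where

$$\Pi=39375-247500w+273402w^2-112332w^3+16335w^4 .$$

The limiting source is

$$Y/b^2=\tfrac{11}2(2-w)q^2-\tfrac56(1-w)+\tfrac1{24}P\,(3z^2-w).$$

For test functions $\psi$ of distinct angular momenta, the variational principle gives

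$$\tfrac12\langle YA^{-1}Y\rangle\ge\sum_\psi\frac{2\langle Y\psi\rangle^2}{\langle|\nabla\psi|^2\rangle}.$$

We use three test functions:

| $\psi$ | $\langle Y\psi\rangle/b^2$ | $\langle\lvert\nabla\psi\rvert^2\rangle$ | Contribution$/b^4$ |
|---|---|---|---|
| $w$ | $12/91$ | $12/7$ | $0.02029$ |
| $3z^2-w$ | $\frac1{30}\langle w^2P\rangle-\frac{88}{105}\langle w^3(2-w)\rangle=0.19492$ | $24/7$ | $0.02216$ |
| $\operatorname{Re}(x+iy)^4$ | $\frac{176}{315}\langle w^4(2-w)\rangle=0.07424$ | $256/231$ | $0.00995$ |

The six contributions are rounded rational numbers, and their sum exceeds $0.0133\,b^4$. This proves the second inequality in (18).

### S3. Weak-interaction limit

Let $c=c_0\pi^{-3/2}$, $E=e^{-w}$ and $m=2^{-7/2}$. As $c\to0$, we have $U/c\to E$. The operators $h+U-\mu$ and $h+3U-\mu$ converge to $h-3/2$ in the norm-resolvent sense. Together with the bounds of Sec. S1, this justifies passing to the limit in the integrals.

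In the limit, $A=-\frac14\nabla^2+\frac12\mathbf r\cdot\nabla$, $Aq=q$ and $\beta=q$. The Gaussian averages we need are

$$\langle q^2e^{-\theta w}\rangle=(1+\theta)^{-7/2},\qquad\langle q^4e^{-\theta w}\rangle=9(1+\theta)^{-11/2}.$$

From now on divide $\alpha$, $a$, $g$ and $Y$ by $c$. The exact relation $A\alpha=U\beta$ becomes $A\alpha=Eq$. Hence $\langle q\alpha\rangle=m$ and $\kappa/c_0\to1/4$, which gives the first formula in (17). The source becomes

$$Y=q\alpha+Eq^2-\tfrac14\nabla q\cdot\nabla\alpha-\tfrac14E+4g(3z^2-w).$$

With $Z=A^{-1}Y$, the resolvent identity turns (14) into $\Lambda/c^3\to\Lambda_0$, where

$$\Lambda_0=\tfrac16\langle q\alpha^3\rangle-\tfrac14\langle E\alpha^2\rangle+B_3+\tfrac12\langle EZ^2\rangle+\tfrac18\langle|\nabla\alpha|^2Z\rangle .$$

Use the identities

$$\tfrac18|\nabla\alpha|^2=\tfrac12Eq\alpha-\tfrac14A(\alpha^2),\qquad\tfrac14\langle\alpha^2\nabla q\cdot\nabla\alpha\rangle=\tfrac13\langle q\alpha^3\rangle .$$

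The terms in $\langle q\alpha^3\rangle$ cancel, leaving

$$\begin{aligned}\Lambda_0={}&\tfrac12\langle E(Z+\tfrac12q\alpha)^2\rangle-\tfrac38\langle Eq^2\alpha^2\rangle-\tfrac3{16}\langle E\alpha^2\rangle\\&+\tfrac47\langle aq^2[3g^2+4(g+wg')^2-wag]\rangle.\end{aligned} \tag{S5}$$

The solution of $A\alpha=Eq$ is

$$a=2m\int_0^1(1+\theta)^{3/2}e^{-\theta w}\,d\theta .$$

Indeed, $A[(1+\theta)^{3/2}e^{-\theta w}q]=\partial_\theta[\theta(1+\theta)^{5/2}e^{-\theta w}]\,q$. It follows that

$$\langle Eq\alpha\rangle=\tfrac25\left(3^{-5/2}-\tfrac1{32}\right)<1.69\,m^2 .$$

We now bound the terms of (S5) in turn.

*First term.* We have $AE=(\frac32-2w)E$ and $\langle(AE)^2/E\rangle=6m$. Integration by parts gives

$$\langle YE\rangle=\langle E^2q^2\rangle-\langle Eq\alpha\rangle-\tfrac14\langle E^2\rangle,\qquad\langle q\alpha AE\rangle=\langle E^2q^2\rangle-3\langle Eq\alpha\rangle .$$

Therefore

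$$\langle(Z+\tfrac12q\alpha)AE\rangle=\tfrac1{32}-\tfrac54\,3^{-5/2}<-6.26\,m^2 .$$

By Cauchy-Schwarz, the first term exceeds $(6.26\,m^2)^2/(12m)>3.26\,m^3$.

*Second and third terms.* Insert the integral for $a$ twice and use $2+\theta+\theta'\ge2\sqrt{(1+\theta)(1+\theta')}$. This gives

$$\langle Eq^2\alpha^2\rangle\le9m^3\Big(\int_1^2s^{-5/4}ds\Big)^2<3.65\,m^3,$$

$$\langle E\alpha^2\rangle\le4m^3\Big(\int_1^2s^{-1/4}ds\Big)^2<3.31\,m^3 .$$

*Last term.* Since $a,g\ge0$, it is at least $-\frac47\sup(wa)\,\langle agq^2\rangle$. From $(1+\theta)^{3/2}\le1+2\theta$ we get

$$wa\le2m(1+2/e)<3.5\,m .$$

On radial multiples of $q$, the spectrum of $A$ is $1,2,\dots$, and the lowest component of $\alpha$ is $mq$. Hence

$$4\langle agq^2\rangle=\langle\alpha A^{-1}\alpha\rangle\le m^2+\tfrac14\left(\langle Eq\alpha\rangle-m^2\right)<1.18\,m^2 .$$

The last term therefore exceeds $-0.59\,m^3$.

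Altogether,

$$\Lambda_0/m^3>3.26-\tfrac38(3.65)-\tfrac3{16}(3.31)-0.59>0.6,$$

which proves the first inequality in (18).

## References

[1] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

[2] D. L. Campbell *et al.*, Nat. Commun. **7**, 10897 (2016).

[3] T.-L. Ho, Phys. Rev. Lett. **81**, 742 (1998); T. Ohmi and K. Machida, J. Phys. Soc. Jpn. **67**, 1822 (1998).

[4] S. S. Natu, X. Li, and W. S. Cole, Phys. Rev. A **91**, 023608 (2015); G. I. Martone *et al.*, arXiv:1511.09225; Z.-Q. Yu, arXiv:1512.04091.

[5] B. M. Anderson and C. W. Clark, arXiv:1206.0018.

[6] T. Kawakami, T. Mizushima, M. Nitta, and K. Machida, Phys. Rev. Lett. **109**, 015301 (2012); G. Chen *et al.*, Phys. Rev. A **91**, 053624 (2015).

[7] G. Chen, L. Chen, and Y. Zhang, *Magnetic and nematic phases in a Weyl type spin-orbit-coupled spin-1 Bose gas*, arXiv:1512.06394.

[8] S. Gautam and S. K. Adhikari, arXiv:1712.09337.

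[9] J. Wang, W. Yang, Y. Yuan, and Y. Zhang, arXiv:2602.17950.

[10] J. Wei and M. Zhen, arXiv:2612.42815.

[11] K. Murata, H. Saito, and M. Ueda, arXiv:cond-mat/0607184.

[12] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

[13] S. Stringari, Phys. Rev. Lett. **76**, 1405 (1996).

[14] I. L. Aleiner and V. I. Fal'ko, Phys. Rev. Lett. **87**, 256801 (2001).
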